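\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
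\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Cycle-Surjectivity over Arbitrary Global Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to Y$ be a surjective morphism of varieties over a global field $k$. How large are the indices of its fibres over local points? For almost all places $v$, we compute their least common multiple over the perfect closure of $k_v$ from the degenerations of $f$ along divisors. This extends Gvirtz's criterion for arithmetic cycle-surjectivity from number fields to all global fields, with wild ramification allowed. We also show that the literal extension of that criterion is false in every positive characteristic.

The proof replaces resolution of singularities by a fixed-point criterion for rational points over perfect henselian fields.
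\end{abstract}

\maketitle

\section{Introduction}
In \cite{gvirtz}, following work on rational points by Denef \cite{denef} and Loughran--Skorobogatov--Smeets \cite{lss}, Gvirtz describes the morphisms over a number field whose local fibres have zero-cycles of degree $1$ at almost all places. The description uses the following invariant. Let $W$ be a scheme of finite type over a field $\lambda$ and let $g$ be an element of the absolute Galois group $G_\lambda$. We call the product of the multiplicity of an irreducible component of $W_{\ov\lambda}$ with the length of its $g$-orbit the \emph{weight} of the component at $g$. The \emph{combinatorial index} $I_W(g)$ is the greatest common divisor of these weights, and $W$ is \emph{combinatorially cycle-split} if $I_W(g)=1$ for all $g$.

\begin{theorem}[{\cite[Theorem 1.2]{gvirtz}}]\label{thm:gvirtz}
Let $k$ be a number field, $X$ and $Y$ smooth, proper, geometrically integral $k$-varieties, and $f:X\to Y$ a dominant morphism whose generic fibre is geometrically integral. The following are equivalent.
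\begin{enumerate}[(i)]
\item For almost all $v$, every fibre over a point of $Y(k_v)$ has a zero-cycle of degree $1$.
\item In every smooth modification of $f$, all fibres over points of codimension $1$ are combinatorially cycle-split.
\end{enumerate}
\end{theorem}

The proof rests on toroidalisation. Pop \cite{pop} gave another approach to the problem for rational points, which applies to arbitrary morphisms and rests on the Ax--Kochen--Ershov principle; a version of it for zero-cycles over number fields was announced in \cite{penn}. Both approaches use characteristic $0$. Pop's sufficient condition in positive characteristic assumes an unproved Ax--Kochen--Ershov statement for ultraproducts of the completions.

In this paper we treat all global fields. Theorem~\ref{thm:gvirtz} as it stands is false over every global function field (Example~\ref{ex:counter}). It becomes true once Frobenius twists are allowed on both sides. On the arithmetic side, we replace $k_v$ by its perfect closure $k_v^\perf$. On the geometric side, let $Z$ be a variety over a finitely generated extension $K$ of $k$, and let $R$ be a \emph{prime} of $K/k$, that is, a divisorial or trivial valuation ring. For $g$ in the Galois group of the residue field of $R$, we write $I(Z,R,g)$ for the greatest common divisor of the combinatorial indices of the reductions at $R$ of all Frobenius twists of $Z$ and of their subvarieties. We write $I^0(Z,R,g)$ if no twists are allowed (see Definition~\ref{def:index}).

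\begin{theorem}\label{thm:main}
Let $f:X\to Y$ be a surjective morphism of varieties over a global field $k$. For $\sigma\in G_k$, put
\[I_f(\sigma)=\lcm I(X_y,R,g),\]
where $y$ runs over the scheme points of $Y$, $R$ over the primes of $k(y)/k$, and $g$ over the elements which restrict to a conjugate of $\sigma$. Then $I_f$ factors through a finite quotient of $G_k$, and for almost all places $v$,
\[\lcm\{\ind(X_y): y\in Y(k_v^\perf)\}=I_f(\Frob_v).\]
If $f$ is proper and $Y$ is smooth and integral, only the generic point of $Y$ is needed in the definition of $I_f$.
\end{theorem}

\begin{corollary}\label{cor:criterion}
For $f$ as in Theorem~\ref{thm:main} and $r\geq1$, the following are equivalent.
\begin{enumerate}[(i)]
\item For almost all $v$, every fibre over a point of $Y(k_v^\perf)$ has a zero-cycle of degree $r$.
\item For almost all $v$, the same holds over every closed point of $Y_{k_v^\perf}$.
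\item All the numbers $I(X_y,R,g)$ divide $r$.
\end{enumerate}
\end{corollary}

For a number field, $k_v^\perf=k_v$ and there are no twists, so this contains Theorem~\ref{thm:gvirtz} (see Remark~\ref{rem:compare}). The main content of the paper is the case of characteristic $p$, where no condition is imposed on $p$, on the dimensions or on the ramification. For the completions themselves we deduce:

\begin{corollary}\label{cor:kv}
Let $k$ be a global field of characteristic $p>0$. Let $f$ be proper and surjective, and let $Y$ be smooth and integral with generic point $\eta$. If $p\nmid\ind(X_\eta)$, the following are equivalent.
\begin{enumerate}[(i)]
\item For almost all $v$, the index of the fibre over every closed point of $Y_{k_v}$ divides $r$.
\item All the numbers $I^0(X_\eta,R,g)$ divide $r$.
\end{enumerate}
If $p\mid\ind(X_\eta)$, the equivalence holds for divisibility in $\BZ[1/p]$.
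\end{corollary}

The same argument extends the criterion of \cite{lss,pop} for rational points to function fields (Theorem~\ref{thm:points}). We do not determine the $p$-primary part of the index over the imperfect fields $k_v$; see Remark~\ref{rem:open}.

The use of ultraproducts is taken from \cite{pop}. The obstacle to it is that $k_v^\perf$ has extensions with defect, so that Kuhlmann's theory of tame fields \cite{tame} does not apply. Jahnke and Kartas \cite{jk} observed that such a field becomes tame after taking an ultrapower and coarsening the valuation, and deduced Ax--Kochen--Ershov principles relative to the truncated valuation ring. We combine their coarsening with a Galois-equivariant amalgamation in order to compare fields knowing only their residue fields.

\subsection{Notation and conventions}
Varieties are separated and of finite type, but need not be reduced or irreducible. The index $\ind(Z)$ is the greatest common divisor of the degrees of the closed points of $Z$. Places are finite. From now on $p$ is the characteristic exponent of $k$, so $p=1$ for a number field. We put $G_K=\Aut(\ov K/K)$. For a perfect field $F$ and a prime number $\ell$, we write $F^{(\ell)}$ for the fixed field of an $\ell$-Sylow subgroup of $G_F$.

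A valued field $F$ has valuation $\val$, valuation ring $\CO_F$, value group $\Gamma_F$ and residue field $\wt F$. The residue of $a\in\CO_F$ is $\wt a$. A non-zero value group is \emph{dense} if it has no least positive element.

\section{Preliminary definitions}
We begin with the invariants in the main theorem. Let $K/k$ be finitely generated. A \emph{prime} $R$ of $K/k$ is either $K$ itself or the local ring at a codimension $1$ point of a normal $k$-variety with function field $K$. Let $\lambda$ be its residue field, and put $K_n=K^{1/p^n}$ and $R_n=R^{1/p^n}$. The residue field of $R_n$ has absolute Galois group $G_\lambda$.

\begin{definition}\label{def:index}
Let $Z$ be a non-empty $K$-variety. A \emph{model of level $n$} for $Z$ at $R$ is a normal integral scheme $\CW$, flat and of finite type over $R_n$, whose function field is $K_n$-isomorphic to the residue field of a point of $Z_{K_n}$. For $g\in G_\lambda$, the \emph{weights of $Z$ at $(R,g)$} are the weights at $g$ of the geometric components of the special fibres of all models. Their greatest common divisor is $I(Z,R,g)$. Using only models of level $0$ gives $I^0(Z,R,g)$.
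\end{definition}

If $R=K$, the special fibre is $\CW$ itself. Next come the valued fields that we shall compare.

\begin{definition}
A valued field $F$ of equal characteristic is \emph{of local type} if it is an ultraproduct of perfect closures of henselian discretely valued fields having the same characteristic as $F$. Principal ultrafilters are allowed. A valued field is \emph{admissible} if it is elementarily equivalent to an algebraic extension of a field of local type.

A perfect, henselian, non-trivially valued field $F$ is \emph{inertia-free} if $G_F\to G_{\wt F}$ is an isomorphism, that is, if all its finite extensions are unramified.
\end{definition}

We rely on two theorems of Kuhlmann.

\begin{theorem}\label{thm:kuhlmann}
\begin{enumerate}[(a)]
\item Let $C$ be an algebraically closed valued field, and give $C(T_1,\dots,T_s)$ the Gauss valuation. The degree of a finite extension of this field is the sum of the residue degrees of all extensions of the valuation.
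\item An inertia-free field is existentially closed, as a valued field, in every valued extension with the same residue field.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is the generalised stability theorem \cite{stability}, since $\Gamma_C$ is divisible. For (b), an inertia-free field is tame. Its value group is non-zero and divisible, hence existentially closed in every ordered extension. By passing to a maximal purely wild extension of the henselisation, we may assume that the larger field is tame as well; this does not change its perfect residue field. By \cite[Theorem 1.4]{tame}, an extension of tame fields is existentially closed when the extensions of value groups and residue fields are.
\end{proof}

A field $\kappa$ is \emph{pseudo-finite} if it is perfect and pseudo algebraically closed (PAC) with $G_\kappa\cong\widehat\BZ$. We always equip it with a topological generator $\tau$ of $G_\kappa$. An infinite ultraproduct of countably many finite fields is pseudo-finite and $\aleph_1$-saturated, and for it we take $\tau$ to be the Frobenius. We need the following facts from \cite[Chapter 11 and Lemma 20.2.2]{fj}.
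\begin{enumerate}[(P1)]
\item Algebraic extensions of PAC fields are PAC, and a PAC field is existentially closed in its regular extensions.
\item Let $\kappa\supset k$ be pseudo-finite and $\aleph_1$-saturated, let $\lambda\supset k$ be countable, and suppose that $g\in G_\lambda$ and $\tau$ have conjugate restrictions to $\ov k$. Then there is a $k$-embedding $\ov\lambda\to\ov\kappa$ which sends $\lambda$ into $\kappa$ and under which $\tau$ restricts to $g$.
\end{enumerate}

Finally, we express indices through rational points. If $Y$ is affine and $X$ is affine or projective over $Y$, let $X^{(m)}$ be the $m$-th symmetric power of $X$ over $Y$. For $F$ perfect and $y\in Y(F)$, the $F$-points of $X_y^{(m)}$ are the effective zero-cycles of degree $m$ on $X_y$. Closed points over $F^{(\ell)}$ have $\ell$-power degree, so
\begin{equation}\label{eq:sym}
\ord_\ell\ind(X_y)\leq a\quad\Longleftrightarrow\quad X_y^{(\ell^a)}(F^{(\ell)})\neq\emptyset.
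\end{equation}
Replacing $X$ by the disjoint union of a finite affine cover changes neither the indices of the fibres nor the existence of points on them. We may thus use \eqref{eq:sym} for any $f$, locally on $Y$.

\section{Combinatorial indices up to Frobenius}
We compare weights with degrees of points. Let $K$, $R$, $\lambda$, $Z$ and $g$ be as in Definition~\ref{def:index}. Let $\kappa\supset\lambda$ be an uncountable pseudo-finite field such that $\tau$ restricts to $g$. Such a field exists by the Chebotarev density theorem and (P2). The first lemma is the usual slicing argument (cf.\ \cite[\S8]{gll}).

\begin{lemma}\label{lem:slice}
Let $F\supset K$ be a perfect henselian valued field with $\CO_F\cap K=R$ and residue field $\kappa$. Every weight of $Z$ at $(R,g)$ is the degree of an effective zero-cycle on $Z_F$.
\end{lemma}
\begin{proof}
Take a model $\CW$ of level $n$ and a geometric component of its special fibre with multiplicity $m$ and orbit length $o$. Remove from $\CW$ the closure of the locus in the generic fibre where the rational map to $Z$ is undefined. This keeps the generic points of the special fibre. We have $R_n\subset\CO_F$. After replacing $F$ by its unramified extension of degree $o$, the component is a geometrically integral subvariety $V$ of the special fibre of $\CW_{\CO_F}$, and we must find a cycle of degree $m$.

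The rational points of $V$ are dense. Choose one, $w$, at which $V$ is smooth, through which no other component passes, and at which the graded pieces of the filtration by powers of the nilradical of the special fibre are free over $\CO_{V,w}$. Their ranks add up to $m$. Lifts of regular parameters of $\CO_{V,w}$ therefore form a regular sequence on the special fibre, with quotient of length $m$. By \cite[11.3.8]{ega}, they cut out a subscheme of $\CW_{\CO_F}$ which is flat and quasi-finite at $w$. As $\CO_F$ is henselian, its local scheme at $w$ is finite and flat of degree $m$. Its generic fibre gives the cycle.
\end{proof}

\begin{lemma}\label{lem:test}
There is a field $F_R\supset K$ of local type, with $\CO_{F_R}\cap K=R$ and residue field $\kappa$, such that the degree of every closed point of $Z_{F_R}$ is a multiple of a weight of $Z$ at $(R,g)$. In particular,
\[\ind(Z_{F_R})=I(Z,R,g).\]
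\end{lemma}
\begin{proof}
If $R=K$, let $F_R$ be the perfect closure of the henselisation of $\kappa(t)$ at $t=0$. Consider a point of $Z$ over an extension $F'$ of degree $d$ and residue degree $d_0$, and let $z$ be its image in $Z_{K^\perf}$. The closure of $z$ descends to a geometrically reduced variety over some $K_n$, whose normalisation is a model. The algebraic closure of $K$ in the residue field of $z$ is trivially valued, so it embeds in $\wt{F'}$. Hence $g^{d_0}$ fixes a geometric component of the model, and the weight of this component divides $d$.

Now let $R$ be divisorial with uniformiser $\pi$. Adjoin to $K$ a family of variables $T$ with the Gauss valuation, whose residues we identify with a transcendence basis of $\kappa/\lambda$. Let $K^\sharp$ be the unramified extension of the henselisation of $K(T)$ whose residue field is the separable closure of $\lambda(T)$ in $\kappa$. Put $F_R=(K^\sharp)^\perf$.

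An extension $F'/F_R$ of degree $d$ is the perfect closure of a separable extension $L/K^\sharp$ of degree $d$. A point of $Z(F')$ is defined over some $L^{1/p^n}$. Replacing $K$, $R$, $K^\sharp$ and $L$ by their $p^n$-th roots, we may assume $n=0$. Let $z\in Z$ be the image of the point and put $R'=\CO_L\cap K(z)$. Since $L$ is algebraic over $K(T)$, Abhyankar's inequality shows that the residue field of $R'$ has the same transcendence degree $s$ over $\lambda$ as $K(z)$ has over $K$. Choose $t_1,\dots,t_s\in R'$ with algebraically independent residues. The normalisation of $R[t_1,\dots,t_s]$ in $K(z)$ is a model, and $R'$ is its local ring at a generic point of the special fibre.

The geometric components over this point have multiplicity $m$ equal to the length of the Artin local ring $B=(R'/\pi)\otimes_\lambda\lambda^\perf$. Let the maximal unramified subextension of $L/K^\sharp$ have degree $d_0$ and residue field $\lambda_0$. As $\lambda_0/\lambda$ is separable, $\lambda_0\otimes_\lambda\lambda^\perf$ is a field. Over this field, $(\CO_L/\pi)\otimes_\lambda\lambda^\perf$ is a local algebra of dimension $d/d_0$. It is flat over $B$, so $m$ divides its length, which divides $d/d_0$. The residue field of $R'$ embeds in the extension of $\kappa$ of degree $d_0$, so $g^{d_0}$ fixes one of these components. Its weight divides $d$.

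The last assertion follows with Lemma~\ref{lem:slice}.
\end{proof}

\begin{remark}\label{rem:compare}
If $Z$ is smooth, the implicit function theorem lets us move the point of $Z(F')$ until it lies over a generic point of $Z$, because $F'$ has infinite transcendence degree over $K$. Subvarieties are then not needed in the definition of $I(Z,R,g)$.

Suppose also that $p=1$, that $R$ is divisorial and that $\CW$ is a regular, proper, flat $R$-scheme with generic fibre birational to $Z$. Its base change to $\CO_{F_R}$ is regular, so by \cite[Theorem 8.2]{gll} the combinatorial index of its special fibre is $\ind(Z_{F_R})=I(Z,R,g)$. In the setting of Theorem~\ref{thm:gvirtz}, every divisorial prime of $k(Y)$ appears on a smooth modification, and the trivial prime imposes no condition. Thus Theorem~\ref{thm:main} contains Theorem~\ref{thm:gvirtz}.
\end{remark}

\begin{lemma}\label{lem:untwisted}
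The quotient $I^0(Z,R,g)/I(Z,R,g)$ is a power of $p$, and $I^0(Z,R,g)$ divides $\ind(Z)$.
\end{lemma}
\begin{proof}
The function field of a model of level $n$ is a finite, purely inseparable extension of $K(z)$ for some $z\in Z$. The valuation at a generic point of its special fibre restricts on $K(z)$ to a valuation belonging to a model of level $0$. The geometric components for the two valuations correspond equivariantly. Up to powers of $p$, their multiplicities are the ramification indices over $R_n$ and $R$, and these agree up to powers of $p$. This proves the first claim. If $z$ is a closed point of degree $d$, the normalisation of $R$ in $K(z)$ is finite and flat of degree $d$, so $d$ is a sum of weights of level $0$.
\end{proof}

\section{Fixed points and transfer}

\subsection{Equivariant specialisation}
In positive characteristic, the following lemma and its proof are due to Jahnke and Kartas \cite{jk}.

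\begin{lemma}\label{lem:coarsen}
Let $F$ be admissible and let $0\neq\Delta\subsetneq\Gamma_F$ be a convex subgroup. Then $F$ is inertia-free for the coarsened valuation with value group $\Gamma_F/\Delta$.
\end{lemma}
\begin{proof}
In positive characteristic, we claim that for every $\gamma>0$, every finite extension of $F$ has a basis of integral elements whose discriminant has value less than $\gamma$. Over a perfect henselian field of rank one, take any basis of integral elements and extract $p$-power roots. The property is first-order in each degree. It therefore holds for fields of local type, and so for their finite extensions, which are again of local type. It passes to unions of these, and then to all admissible fields. Taking $\gamma\in\Delta$ gives a basis whose discriminant is a unit for the coarsening, so the extension is unramified.

In residue characteristic $0$, it suffices to show that $\Gamma_F/\Delta$ is divisible. A group $\Gamma$ between a $\BZ$-group and its divisible hull satisfies $\Gamma=n\Gamma+(\Gamma\cap\BQ)$. Hence for all $\gamma$ and all $\delta>0$ there is $\gamma'$ with $|\gamma-n\gamma'|\leq n\delta$. This first-order statement holds in $\Gamma_F$, and we take $\delta\in\Delta$.
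\end{proof}

The next proposition is the main step. It lifts an equivariant embedding of residue fields to an equivariant specialisation.

\begin{proposition}\label{prop:lift}
Let $F$ be admissible with residue field $\kappa$, and put $G=G_F$. Let $C\subset\ov F$ be a countable, algebraically closed, $G$-stable subfield. Assume that $\Gamma_F$ is dense or that $C$ is trivially valued. Let $L/C$ be a finitely generated extension of valued fields, with an action of $G$ which has open stabilisers, extends the action on $C$ and preserves $\CO_L$. Let $j:\wt L\to\ov\kappa$ be an equivariant $\wt C$-embedding.

Then for every finitely generated $G$-stable $C$-subalgebra $A\subset L$ and all $a_1,\dots,a_s\in A\cap\CO_L$, there is an equivariant $C$-homomorphism $\varphi:A\to\ov F$ such that each $\varphi(a_i)$ is integral with residue $j(\wt a_i)$.
\end{proposition}
\begin{proof}
We proceed in six steps.

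\textbf{Descent.} By Galois descent, $A\otimes_C\ov F=A_0\otimes_F\ov F$ for a finitely generated $F$-algebra $A_0$, and equivariant homomorphisms $\varphi$ correspond to $F$-homomorphisms $A_0\to F$. Choose $b_i\in\CO_{\ov F}$ with residue $j(\wt a_i)$. The monic polynomial whose roots are the $G$-conjugates of $a_i-b_i$ has coefficients in $A_0$. The condition on $\varphi(a_i)$ says exactly that its non-leading coefficients are sent to the maximal ideal. So the conclusion is an existential statement about the valued field $F$. Passing to an ultrapower, we may assume that $F$ is $\aleph_1$-saturated.

\textbf{Coarsening.} There is a convex subgroup $0\neq\Delta\subsetneq\Gamma_F$ with $(\Delta\otimes\BQ)\cap\Gamma_C=0$. If $\Gamma_F$ is dense, saturation gives a positive element which is infinitesimal with respect to all positive elements of $\Gamma_C$ and to one chosen positive element of $\Gamma_F$; take the convex subgroup it generates. Otherwise take the subgroup generated by the least positive element.

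The coarsening by $\Delta$ does not change $\CO_C$. Its residue field $\kappa'$ is a perfect henselian valued field with residue field $\kappa$, and $\wt C\subset\ov{\kappa'}$ is trivially valued. By Hensel's lemma and perfectness, a maximal subfield of $\CO_{\kappa'}$ containing $\wt C\cap\kappa'$ maps isomorphically onto $\kappa$. Its algebraic closure gives an equivariant section $\iota:\ov\kappa\to\ov{\kappa'}$ over $\wt C$. It suffices to prove the conclusion for the coarsened valuation and $\iota\circ j$. By Lemma~\ref{lem:coarsen}, we may therefore assume from now on that $F$ is inertia-free, so that $G=G_\kappa$. The other assumptions on $F$, and the countability of $C$, will not be used again.

We may also assume that $C$ is non-trivially valued. If it is not, choose $\pi\in F^\times$ of positive value and let $C'\subset\ov F$ be the algebraic closure of $C(\pi)$. Its residue field is $C$. The localisation of $L\otimes_C\CO_{C'}$ at the kernel of the reduction map to $L$ is a union of local rings of smooth $L$-curves at rational points. It is thus a $G$-stable valuation ring of $L'=\Frac(L\otimes_CC')$ with residue field $L$. Compose it with the valuation of $L$, and replace $C,L,A$ by $C',L',A\otimes_CC'$.

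\textbf{A smaller inertia-free field.} Let $T\subset\CO_F$ lift a transcendence basis of $\kappa$ over the residue field of $C\cap F$. As $C$ is algebraic over $C\cap F$, the valuation on $C(T)$ is the Gauss valuation. Let $C_1\subset\ov F$ be the algebraic closure of $C(T)$ and put $F_1=C_1\cap F$. This field is perfect and henselian, and $\wt{F_1}=\kappa$ by Hensel's lemma. In $G\to G_{F_1}\to G_\kappa$, the first map is onto and the composite is bijective. So $G=G_{F_1}$ and $F_1$ is inertia-free.

\textbf{Amalgamation.} Let $G$ act diagonally on $\Lambda=\Frac(L\otimes_CC_1)$. We claim that exactly one valuation of $\Lambda$ extends both the Gauss valuation of $L(T)$ and the valuation of $C_1$, and that its residue field is
\[\wt\Lambda=\Frac(\wt L\otimes_{\wt C}\ov\kappa).\]
Let $T_0\subset T$ be finite and let $B\subset C_1$ be finite over $C(T_0)$. Let $\wt B_1,\dots,\wt B_e$ be the residue fields of the extensions of the Gauss valuation to $B$. Since $L(T_0)/C(T_0)$ is regular, we have $[BL:L(T_0)]=[B:C(T_0)]$, and each of these $e$ valuations extends to a valuation of $BL$ which is the Gauss valuation on $L(T_0)$. Its residue field contains $\wt B_i\wt L$. Since $\wt L(T_0)/\wt C(T_0)$ is also regular, Theorem~\ref{thm:kuhlmann}(a) gives
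\[\sum_i[\wt B_i\wt L:\wt L(T_0)]=\sum_i[\wt B_i:\wt C(T_0)]=[BL:L(T_0)].\]
By the fundamental inequality, these extensions to $BL$ are unique and their residue fields are the $\wt B_i\wt L$. Taking the union over all $T_0$ and $B$ proves the claim. By uniqueness, the valuation of $\Lambda$ is $G$-invariant.

\textbf{A rational place.} We construct a $G$-stable valuation ring $V$ of $\wt\Lambda$ which contains $\wt L\otimes_{\wt C}\ov\kappa$, has residue field $\ov\kappa$, and whose residue map extends $j\otimes\mathrm{id}$.

The field $\wt L$ has finite transcendence degree over $\wt C$, and $G$ acts on it with finite orbits. So there is a smooth $G$-stable $\wt C$-subalgebra $Q\subset\wt L$ such that $\wt L$ is algebraic over $\mu=\Frac Q$. The algebra $Q\otimes_{\wt C}\ov\kappa$ descends to a smooth $\kappa$-variety, and $j\otimes\mathrm{id}$ descends to a rational point on it. Regular parameters at this point define a lexicographic valuation of $\Frac(Q\otimes\ov\kappa)$. Its ring $V_0$ is $G$-stable with residue field $\ov\kappa$, and it contains $\mu$ because $j$ is injective.

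The ring $V_0\otimes_\mu\wt L$ is integral over $V_0$ and has fraction field $\wt\Lambda$. It is radicial over an ind-\'etale, hence normal, $V_0$-algebra. Its maximal ideals therefore correspond bijectively to the extensions of $V_0$ to $\wt\Lambda$. The residue map of $V_0$ and $j$ together define a $G$-stable maximal ideal, and we let $V$ be the corresponding extension.

\textbf{Conclusion.} Compose the valuation of $\Lambda$ with $V$. The result is $G$-invariant, extends the valuation of $C_1$, has residue field $\ov\kappa$, and gives $a_i$ the residue $j(\wt a_i)$. The fixed field $\Lambda^G$ is a valued extension of $F_1$ with residue field $\kappa$. Now apply the descent step over $F_1$. The inclusion $(A\otimes_CC_1)^G\to\Lambda^G$ solves the resulting existential statement in $\Lambda^G$. By Theorem~\ref{thm:kuhlmann}(b), there is a solution in $F_1$. This gives $\varphi:A\to C_1\subset\ov F$.
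\end{proof}

\subsection{A criterion for rational points}
For elements $a,b$ of a valued field, let $\Res(a,b)$ be the residue of $a/b$ if $b\neq0$ and $\val a\geq\val b$, and let it be $0$ otherwise. Note that
\begin{equation}\label{eq:res}
a\neq0\iff\Res(a,a)=1,\qquad\val a>\val b\iff\Res(a+b,b)=1.
\end{equation}
Algebraically closed, non-trivially valued fields eliminate quantifiers in the three-sorted language with $\Res$ \cite[Theorem 2.1.1]{hhm}. With \eqref{eq:res}, this gives:
\begin{enumerate}
\item[(QE)] If a formula with parameters $b$ in such a field defines a subset of a power of the residue field, then this subset is constructible. It is given by equations and inequations which depend only on the formula and on finitely many elements $\Res(Q_i(b),Q_{i'}(b))$, where the $Q_i$ are polynomials depending only on the formula.
\end{enumerate}

Let $F$ be a perfect, henselian, non-trivially valued field with residue field $\kappa$. Let $E\subset F$ be a countable subfield and let $Z\subset\BA^N_E$ be closed. A \emph{frame} is a finite $G_E$-stable subset $S\subset\ov E[x_1,\dots,x_N]$. Let $Z_S$ be the image of
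\[Z(\ov F)\to\ov\kappa^{\,S\times S},\qquad x\mapsto\big(\Res(h(x),h'(x))\big)_{h,h'\in S}.\]
This map is $G_F$-equivariant for the action $(\sigma\xi)_{\sigma h,\sigma h'}=\sigma(\xi_{h,h'})$.

\begin{theorem}\label{thm:fixed}
Suppose that $F$ is admissible with dense value group. Then $Z(F)\neq\emptyset$ if and only if $G_F$ has a fixed point on $Z_S$ for every frame $S$.
\end{theorem}
\begin{proof}
A rational point gives fixed points. Conversely, exhaust the polynomial ring by frames $S_1\subset S_2\subset\cdots$, and choose $z_n\in Z(\ov F)$ whose image in $Z_{S_n}$ is fixed. Take a non-principal ultrafilter on the positive integers. Let $F^*$ be the ultrapower of $F$, and let $z=(z_n)$ be the resulting point over the ultrapower of $\ov F$.

Let $h,h'$ be polynomials over $\ov E$, with coefficients in a finite Galois extension $F'/F$. For large $n$, the element $\Res(h(z_n),h'(z_n))$ lies in $\wt{F'}$, and its conjugate under $\sigma\in\Gal(F'/F)$ is $\Res((\sigma h)(z_n),(\sigma h')(z_n))$. Hence $\Res(h(z),h'(z))$ is algebraic over $\wt{F^*}$, and
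\[\sigma\Res(h(z),h'(z))=\Res((\sigma h)(z),(\sigma h')(z))\qquad\text{for all }\sigma\in G_{F^*}.\]
By \eqref{eq:res}, the rule $h(z)\mapsto(\sigma h)(z)$ defines an action of $G_{F^*}$ on $L=\ov E(z)$ which preserves $\CO_L$. The identity also says that the inclusion of $\wt L$ in the algebraic closure of $\wt{F^*}$ is equivariant. Proposition~\ref{prop:lift} gives an equivariant homomorphism $\varphi:\ov E[z]\to\ov{F^*}$. Since $z$ is fixed by the action, $\varphi(z)\in Z(F^*)$. Thus $Z(F)\neq\emptyset$.
\end{proof}

If $F$ is of local type, the theorem applies to every $F^{(\ell)}$, and in positive characteristic it applies to $F$ itself. A first consequence is that the index commutes with the ultraproducts we need, although it involves points of unbounded degree. For the rest of the paper, $f:X\to Y$ is a surjective morphism of $k$-varieties.

\begin{lemma}\label{lem:los}
Let $F_i\supset k$ be perfect henselian valued fields whose ultraproduct $F$ along $\CU$ is of local type with pseudo-finite residue field. For $y=(y_i)\in Y(F)$, we have $\ind(X_y)=\ind(X_{y_i})$ for $\CU$-almost all $i$.
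\end{lemma}
\begin{proof}
For almost all $i$, the index of $X_{y_i}$ divides that of $X_y$, so we may assume that it is a constant $d$. Fix $\ell$, put $a=\ord_\ell d$, and take $X$ and $Y$ affine. By \eqref{eq:sym}, $Z=X_y^{(\ell^a)}$ has a point over the ultraproduct $M$ of the fields $F_i^{(\ell)}$. Put $M_0=M\cap\ov F$.

Let $F'/F$ be finite Galois with inertia group $J$. It is an ultraproduct of Galois extensions of the $F_i$. Hence the image $P$ of $G_M$ in $\Gal(F'/F)$ is an $\ell$-Sylow subgroup, and the inertia group of $M$ has image $P\cap J$. It follows that $M_0=F^{(\ell)}$, and that $G_{M_0}$ and its inertia group have the same two images. Therefore $\wt M/\wt{M_0}$ is regular, and
\[\wt{F'M}=\wt{F'M_0}\otimes_{\wt{M_0}}\wt M.\]

Let $S$ be a frame over $E=k(y)$, and choose $F'$ to contain its coefficients. By (QE), a $G_M$-fixed point of $Z_S$, formed over $M$, is a $P$-invariant solution in $\wt{F'M}$ of a system of equations and inequations over $\wt{F'M_0}$. Such a solution exists, because $Z(M)\neq\emptyset$. By (P1), there is also one in $\wt{F'M_0}$. Theorem~\ref{thm:fixed} gives $Z(M_0)\neq\emptyset$, so $\ord_\ell\ind(X_y)\leq a$.
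\end{proof}

\subsection{Changing the field}
Let $F_1$ and $F_2$ be of local type with the same residue field $\kappa$. We identify the residue fields of their algebraic closures with $\ov\kappa$. The next lemma is a form of the classical solvability of embedding problems with $p$-group kernel in characteristic $p$.

\begin{lemma}\label{lem:twin}
For every continuous surjection of $G_{F_1}$ onto a finite group $D$, there is a continuous surjection $G_{F_2}\to D$ such that $G_{F_1}$ and $G_{F_2}$ have the same image in $D\times G_\kappa$.
\end{lemma}
\begin{proof}
A field $F$ of local type contains an element $\pi$ whose value generates $\Gamma_F/n\Gamma_F\cong\BZ/n$ for all $n$ prime to $p$. The quotient of $G_F$ by wild inertia is therefore $\big(\prod_{\ell\neq p}\BZ_\ell(1)\big)\rtimes G_\kappa$. Let $P\subset D$ be the image of the wild inertia group of $F_1$. Identifying the two tame quotients solves the problem for $D/P$, which finishes the proof if $p=1$. Otherwise it remains to lift $G_{F_2}\to D/P$ to $D$ so that the image of wild inertia contains $P$.

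By induction on $\#P$, we may assume that $P$ is a minimal normal subgroup, hence an irreducible $\BF_p[D/P]$-module. By \L o\'s's theorem, it suffices to treat a henselian discretely valued field $K$ in place of $F_2$. Completions and purely inseparable extensions do not change the Galois group or wild inertia, so we may take $K=\kappa_0((t))$ with $\kappa_0$ perfect. Since $K$ has $p$-cohomological dimension at most $1$, there is some lift $\rho:G_K\to D$. Let $L$ be the fixed field of its kernel. It suffices to find a cocycle $c\in Z^1(G_K,P)$ which is non-zero on the wild inertia group of $L$. Indeed, $c\rho$ is then a lift which maps this group onto a non-zero submodule of $P$, hence onto $P$.

The Artin--Schreier sequence tensored with $P$ attaches a class in $H^1(K,P)$ to every element $u$ of $W=(P\otimes L)^{G_K}$. For a non-zero linear form $\chi$ on $P$, the restriction of this class to $G_L$, followed by $\chi$, is the Artin--Schreier character of $\chi(u)\in L$. By Hilbert's Theorem 90, $W$ spans $P\otimes L$, so $\chi(W)\supset Kb$ for some $b\in L^\times$.

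Let $s$ be a uniformiser of $L$, put $\theta=s\,d/ds$, and let $a=t^{-n}b$. As $L/K$ is separable, $\theta t\neq0$. So $\theta a/a=\theta b/b-n\,\theta t/t$ is a fixed non-zero element for $n$ in a suitable class modulo $p$. If $\val a<0$ and $a=x^p-x$ in an unramified extension of $L$, then $\val(\theta a)=\val(\theta x)\geq\val(a)/p$. This fails for large $n$ in that class. The character of $a$ is then wildly ramified, as required.
\end{proof}

\begin{proposition}\label{prop:transfer}
Suppose that $F_1$ and $F_2$ contain $k$ as a trivially valued subfield, inducing the same embedding $k\to\kappa$. Let $y_1\in Y(F_1)$.
\begin{enumerate}[(a)]
\item For every prime number $\ell$, there is $y_2\in Y(F_2)$ with $\ord_\ell\ind(X_{y_2})\geq\ord_\ell\ind(X_{y_1})$.
\item If $p>1$ and $X_{y_1}(F_1)=\emptyset$, there is $y_2\in Y(F_2)$ with $X_{y_2}(F_2)=\emptyset$.
\end{enumerate}
\end{proposition}
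\begin{proof}
We may assume that $Y$ is affine and that $X$ is closed in $\BA^N_Y$. In (a), put $M_i=F_i^{(\ell)}$ and use \eqref{eq:sym} to replace $X$ by a symmetric power. In (b), put $M_i=F_i$. In both cases we are given $X_{y_1}(M_1)=\emptyset$, and we seek $y_2\in Y(F_2)$ with $X_{y_2}(M_2)=\emptyset$.

Apply Theorem~\ref{thm:fixed} to $M_1$, $E=k(y_1)$ and $Z=X_{y_1}$. It gives a frame $S$ such that $G_{M_1}$ has no fixed point on $Z_S$. Let $b$ list the coordinates of $y_1$ and the coefficients of the members of $S$, and put $L=\ov k(b)\subset\ov{F_1}$. The group $G_{F_1}$ permutes the set of entries of $b$ through a finite quotient $D$. Since $\ov k$ embeds in $\ov\kappa$, the actions on $L$ and on $Z_S$ factor through the image $H$ of $G_{F_1}$ in $D\times G_\kappa$.

Lemma~\ref{lem:twin} gives a surjection $G_{F_2}\to H$ over $G_\kappa$, through which we let $G_{F_2}$ act on $L$. Identify $\ov k$ with the algebraic closure of $k$ in $\ov{F_2}$ by means of the residue maps. Then $F_2$, $C=\ov k$, $L$ and the inclusion $\wt L\subset\ov\kappa$ satisfy the hypotheses of Proposition~\ref{prop:lift}. In (a), choose the Sylow subgroup $G_{M_2}$ to have the same image in $H$ as $G_{M_1}$.

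By (QE), the set $Z_S$ is determined by finitely many elements $\Res(Q_i(b),Q_{i'}(b))$, with polynomials $Q_i$ over $k$. Let $A\subset L$ be generated over $\ov k$ by $b$ and by the conjugates of the inverses of the non-zero $Q_i(b)$. Apply Proposition~\ref{prop:lift} to those quotients $Q_i(b)/Q_{i'}(b)$ which lie in $\CO_L$. We get an equivariant $\varphi:A\to\ov{F_2}$ which preserves all the elements $\Res(Q_i(b),Q_{i'}(b))$. Put $y_2=\varphi(y_1)\in Y(F_2)$. For every $x\in X_{y_2}(\ov{F_2})$, the tuple
\[\big(\Res(\varphi(h)(x),\varphi(h')(x))\big)_{h,h'\in S}\]
then lies in $Z_S$. If $x$ were defined over $M_2$, this tuple would be fixed by $G_{M_2}$, hence by $G_{M_1}$. So $X_{y_2}(M_2)=\emptyset$.
\end{proof}

\section{Cycle-surjectivity at almost all places}
For a field $F\supset k$, put
\[\delta_f(F)=\lcm\{\ind(X_y):y\in Y(F)\}.\]
By noetherian induction on $Y$, every fibre of $f$ has a closed point of bounded degree. So $\delta_f$ takes only finitely many values.

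In the next two propositions, $F$ is a field of local type which contains $k$ as a trivially valued subfield. We assume that its residue field $\kappa$ is pseudo-finite and $\aleph_1$-saturated, and we let $\sigma\in G_k$ be the restriction of $\tau$.

\subsection{Necessity}
\begin{proposition}\label{prop:necessary}
The number $I_f(\sigma)$ divides $\delta_f(F)$.
\end{proposition}
\begin{proof}
Let $y$, $R$ and $g$ be as in the definition of $I_f(\sigma)$. By (P2), we can embed the residue field of $R$ in $\kappa$ over $k$ so that $\tau$ restricts to $g$. Lemma~\ref{lem:test} gives a field $F_R\supset k(y)$ of local type with residue field $\kappa$, over which $X_y$ has index $I(X_y,R,g)$. Apply Proposition~\ref{prop:transfer}(a) with $F_1=F_R$ and $F_2=F$, for every $\ell$.
\end{proof}

\subsection{Sufficiency and proof of the main theorem}
\begin{proposition}\label{prop:sufficient}
The number $\delta_f(F)$ divides $I_f(\sigma)$. If $f$ is proper and $Y$ is smooth and integral, this remains true when only the generic point of $Y$ is used to define $I_f$.
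\end{proposition}
\begin{proof}
Let $F'$ be the perfect closure of the henselisation of $\kappa(t)$ at $t=0$. Suppose that $\ell^a$ divides $\delta_f(F)$, with $a\geq1$. By Proposition~\ref{prop:transfer}(a), the set $U$ of points of $Y(F')$ whose fibre has index divisible by $\ell^a$ is non-empty. Take a point of $U$, let $y\in Y$ be its image, and put $R=\CO_{F'}\cap k(y)$.

The field $k(y)$ lies in a finite extension of $\kappa_1(t)$ for some subfield $\kappa_1\subset\kappa$ which is finitely generated over $k$. The valuation of that extension is divisorial over $k$. By Abhyankar's inequality, its restriction to $k(y)$ is divisorial or trivial, so $R$ is a prime. Let $g$ be the restriction of $\tau$. By Lemma~\ref{lem:slice}, $\ell^a$ divides $I(X_y,R,g)$.

For the second assertion, we show that $U$ contains a point over the generic point of $Y$. We may shrink $Y$ to an affine open meeting $U$. By Chow's lemma and noetherian induction, there is a projective $Y$-scheme with a $Y$-morphism to $X$ which is surjective on points over every field. So we may assume that $X$, and hence $X^{(\ell^{a-1})}$, is projective over $Y$. Over a perfect henselian field, a proper morphism has closed image on rational points \cite[Theorem 1.3]{mb}. Applying this over $F'^{(\ell)}$ and using \eqref{eq:sym}, we see that $U$ is open. Since $Y$ is smooth and $F'$ has infinite transcendence degree over $k$, the implicit function theorem gives the required point.
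\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\CU$ be a non-principal ultrafilter on the set of places, and let $\sigma_\CU$ be the limit along $\CU$ of the conjugacy classes $\Frob_v$. The ultraproduct $F$ of the fields $k_v^\perf$ satisfies the assumptions of Propositions~\ref{prop:necessary} and~\ref{prop:sufficient}. Together with Lemma~\ref{lem:los}, they give
\begin{equation}\label{eq:limit}
\lim_\CU\delta_f(k_v^\perf)=\delta_f(F)=I_f(\sigma_\CU).
\end{equation}

The map $\CU\mapsto\sigma_\CU$ goes from the compact space of non-principal ultrafilters to the profinite space of conjugacy classes of $G_k$. It is continuous, and it is surjective by the Chebotarev density theorem, so it is a quotient map. The left side of \eqref{eq:limit} is a locally constant function of $\CU$. Hence $I_f$ is locally constant, and it factors through a finite quotient of $G_k$. By \eqref{eq:limit}, the set of places with $\delta_f(k_v^\perf)\neq I_f(\Frob_v)$ belongs to no non-principal ultrafilter, so it is finite. The last assertion follows from the second part of Proposition~\ref{prop:sufficient}.
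\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
Clearly (ii) implies (i), and (i) implies (iii) by Theorem~\ref{thm:main} and the Chebotarev density theorem. If (ii) fails, then for infinitely many $v$ there is a finite extension $F_v$ of $k_v^\perf$ with $\delta_f(F_v)\nmid r$. A non-principal ultraproduct $F$ of these has $\delta_f(F)\nmid r$. By Proposition~\ref{prop:sufficient}, (iii) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kv}]
Passing to the perfect closure changes an index only by a power of $p$. With Lemma~\ref{lem:untwisted}, Corollary~\ref{cor:criterion} and the last assertion of Theorem~\ref{thm:main}, this gives the equivalence in $\BZ[1/p]$. It remains to see that all the numbers in (i) and (ii) divide $\ind(X_\eta)$. For (ii), this is part of Lemma~\ref{lem:untwisted}. For (i), a closed point of the regular scheme $Y_{k_v}$ is reached from a generic point by a chain of discrete valuation rings, obtained from regular parameters. As $f$ is proper, zero-cycles specialise along this chain with their degrees preserved.
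\end{proof}

The method applies equally to rational points.

\begin{theorem}\label{thm:points}
Let $k$ be a global function field. Let $\Theta$ be the set of $\sigma\in G_k$ such that $X_y$ has a weight equal to $1$ at $(R,g)$ for all $y$, $R$ and $g$ in the definition of $I_f(\sigma)$. Then $\Theta$ is open and closed. For almost all $v$, the map $X(k_v^\perf)\to Y(k_v^\perf)$ is surjective if and only if $\Frob_v\in\Theta$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:test}, a point over $F_R$ gives a weight equal to $1$. By Lemma~\ref{lem:slice}, such a weight gives a rational point. Using part (b) of Proposition~\ref{prop:transfer} in the proofs of Propositions~\ref{prop:necessary} and~\ref{prop:sufficient}, we find that $X(F)\to Y(F)$ is surjective exactly when $\sigma\in\Theta$. Conclude as for Theorem~\ref{thm:main}, with \L o\'s's theorem in place of Lemma~\ref{lem:los}.
\end{proof}

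\begin{remark}\label{rem:open}
The $p$-primary part of Theorem~\ref{thm:main} is not vacuous: the cover $z^p-z=u$ of the affine line has fibres of index $p$ over every $k_v^\perf$. However, the theorem does not see the part of the index over $k_v$ which is removed by purely inseparable extensions. When $p\mid\ind(X_\eta)$, we do not know whether (ii) implies (i) in Corollary~\ref{cor:kv} without inverting $p$.
\end{remark}

\begin{example}\label{ex:counter}
We show that the implication from (i) to (ii) in Theorem~\ref{thm:gvirtz} fails over every global field $k$ of characteristic $p>0$, even when the generic fibre is smooth.

Let $N\geq p^2$. Let $V$ be the space of forms of degree $p$ in $x_0,\dots,x_N$, and let $V_0$ be the span of the $x_i^p$. Let $Y$ be the blow-up of $\BP(V)$ along $\BP(V_0)$, and let $X\subset Y\times\BP^N$ be the pull-back of the universal hypersurface. The forms vanishing at a point $x\in\BP^N$ make up a hyperplane which does not contain $\BP(V_0)$. The fibre of $X$ over $x$ is therefore the blow-up of this hyperplane along a linear subspace. As $X\to\BP^N$ is $\mathrm{GL}_{N+1}$-equivariant, it is locally trivial. Hence $X$ is smooth, projective and geometrically integral. The generic fibre of $f:X\to Y$ is the generic hypersurface of degree $p$, which is smooth and geometrically integral.

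Every $k_v$ is a $C_2$ field \cite{lang}, so for every $v$, every fibre over a $k_v$-point has a rational point. On the other hand, the fibre over the generic point of the exceptional divisor has an equation $\sum a_ix_i^p=0$. Geometrically it is a hyperplane of multiplicity $p$, so it is not combinatorially cycle-split.
\end{example}

\end{document}
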